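\documentclass[12pt]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Str}{Strategy}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Supp}{Supp}

\title[Fiber space structures of klt CY pairs in dim 3]{A short proof of finiteness of fiber space structures of klt Calabi-Yau pairs in dimension 3}
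\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of F.~Xu's theorem that a three-dimensional klt Calabi-Yau pair has finitely many fibrations modulo its automorphism group, and of his cone theorem for positive augmented irregularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Calabi-Yau variety can have infinitely many contractions. Morrison \cite{Mor93} and Kawamata \cite{Kaw97} conjectured that this is always explained by automorphisms, and Totaro \cite{Tot10} extended their conjecture to pairs. Over a point it reads as follows.

\begin{Conj}[Cone conjecture]
Let $(X,\Delta)$ be a projective $\Q$-factorial klt pair, with $\Delta$ an $\R$-boundary and $K_X+\Delta\equiv0$.

(a) The group $\Aut(X,\Delta)$ has a rational polyhedral fundamental domain in the effective nef cone $\mathcal A^e(X)$. It has finitely many orbits on the faces that come from contractions.

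(b) The group $\PsAut(X,\Delta)$ of pseudo-automorphisms has a rational polyhedral fundamental domain in the effective movable cone $\mathcal M^e(X)$. It has finitely many orbits on the chambers that come from small $\Q$-factorial modifications.
\end{Conj}

The conjecture is a theorem for surfaces \cite{Tot10} and for abelian varieties \cite{Pre12}. Finite quotients are treated in \cite{MQ24} and \cite{Gac25}. For Calabi-Yau threefolds, early finiteness results concern fibrations \cite{OP98}, \cite{OS01} and polarizations of bounded degree \cite{Sze99}. Serebrennikov \cite{Ser26} has extended the latter to klt Calabi-Yau pairs of any dimension. Xu proved the conjecture when $\kappa(-K_X)\ge\dim X-2$ \cite{Xu24}, and very recently for rationally connected threefold pairs \cite{Xu26}. Neither case includes smooth Calabi-Yau threefolds.

Our purpose is to simplify the proof of the main theorem of \cite{Xu25}. Write $\tilde q(X)$ for the augmented irregularity, the largest value of $h^1(\OO)$ on a finite quasi-\'etale cover of $X$.

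\begin{Thm}[Xu]\label{main}
Consider a three-dimensional projective $\Q$-factorial klt Calabi-Yau pair $(X,\Delta)$.

(1) When $\kappa(-K_X)>0$, the pair satisfies the cone conjecture.

(2) When $\kappa(-K_X)=0$, let $X^{min}$ be the output of a $(K_X+(1+\varepsilon)\Delta)$-MMP, with $\varepsilon>0$ small and rational.

\quad(a) If $\tilde q(X^{min})>0$, the pair $(X,\Delta)$ satisfies the cone conjecture.

\quad(b) If $\tilde q(X^{min})=0$, the fiber space structures of $X$ form finitely many orbits under $\Aut(X,\Delta)$.
\end{Thm}

\begin{Cor}[Xu]\label{cor}
For every three-dimensional projective klt Calabi-Yau pair $(X,\Delta)$, the fiber space structures of $X$ form finitely many orbits under $\Aut(X,\Delta)$.
\end{Cor}

\begin{Rem}
No statement of \cite{Xu25}, \cite{Ser26}, \cite{Gac25} or \cite{Xu26} is used below. Exactly as in \cite{Xu25}, part (1) and the passage from $X^{min}$ to $X$ in (2)(a) are quoted from the earlier paper \cite{Xu24}.

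Besides standard birational geometry and Hodge theory, the proof of (2)(b) quotes four results: the boundedness theorems of Alexeev \cite{Ale94} and Gross \cite{Gro94}, Totaro's theorem for surfaces, and the theorem of Cattani, Deligne and Kaplan \cite{CDK95}. Gross's birational theorem takes the place of the stronger theorem of \cite{FHS21} used in \cite{Xu25}. It serves only to bound the degree of a multi-section.
\end{Rem}

\begin{Str}
Most of the work is in (2)(b). The proof in \cite{Xu25} has three stages.
\begin{itemize}
\item Curve fibered pairs are bounded up to isomorphism, using Filipazzi's theorem \cite{Fil20}, deformations of movable cones, and the relative cone conjecture in families.
\item The locus of fibers isomorphic to $(X,\Delta)$ is analyzed, using intersection cohomology, period maps and Ambro's isotriviality results \cite{Amb05}. The more general treatment in \cite{Ser26} also goes through period maps and \cite{Amb05}.
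\item Automorphisms of the bases are lifted to $X$, to deal with surface fibrations.
\end{itemize}
We keep the principle of \cite{Sze99} and \cite{Xu25} that boundedness and Hodge theory together give finiteness. We apply it to divisor classes on one fixed variety, and this shortens each stage.

First, we bound a single number, the volume of a divisor built from a well chosen multi-section (Proposition \ref{volume}). For a genus one fibration this multi-section is the locus of inflection points. The bound is an intersection computation on a surface.

Second, birational linear systems of bounded volume are finite up to pseudo-automorphisms (Theorem \ref{discrete}). Birational maps between fibers of a family give Hodge classes of constant norm. These produce a holomorphic $3$-form on the total space, and the form gives vector fields that trivialize the family.

Third, the class of a fibration is a summand of such a linear system, and a fixed class has finitely many summands. This applies to surface fibrations too, so nothing has to be lifted. We pass from pseudo-automorphisms to automorphisms by translating along a single fibration.

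In (2)(a) we follow \cite{Xu25} in writing $X^{min}$ as a quotient of an abelian threefold or of a product. The lifting of surface automorphisms needed there follows at once from finite generation of a fundamental group.
\end{Str}

\section{Preliminaries}

The ground field is $\CC$. Varieties are projective, except for open subsets and families. A pair is Calabi-Yau if $K_X+\Delta\equiv0$. We freely use the MMP and abundance for klt threefolds \cite{KM98}, \cite{KMM94}.

\subsection{Contractions and cones}

A \emph{fibration}, or fiber space structure, is a contraction onto a normal variety of smaller dimension, taken up to isomorphism of the target. We speak of a \emph{curve} or \emph{surface fibration} according to the dimension of the general fiber. A contraction is determined by the numerical class of the pullback of any ample divisor.

Let $\mathcal B^e(X)\subset N^1(X)$ be the cone generated by effective Cartier divisors. Its intersections with the nef cone and with the closed movable cone are $\mathcal A^e(X)$ and $\mathcal M^e(X)$. The closure of $\mathcal B^e(X)$ contains no line. Hence, for a fixed class $L$,
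\begin{equation}\label{summands}
\text{a lattice in $N^1(X)$ has finitely many $x$ with $x$ and $L-x$ pseudo-effective.}
\end{equation}

The next statement is \cite[Theorem 3.4]{SC11}, together with abundance, for the boundaries $\Delta+\varepsilon E$.

\begin{Thm}\label{geography}
Let $(X,\Delta)$ be a $\Q$-factorial klt Calabi-Yau pair of dimension $3$, and let $E_1,\dots,E_k$ be effective $\Q$-divisors. As $E$ runs over their nonnegative rational combinations, the ample models $X\dashrightarrow\operatorname{Proj}R(X,E)$ give finitely many rational maps, up to isomorphism of the target.
\end{Thm}

\subsection{Known results on the cone conjecture}

\begin{Thm}[{\cite[Theorem 4.1]{Tot10}}]\label{totaro}
Klt Calabi-Yau pairs of dimension $2$ satisfy the cone conjecture. In particular they have finitely many contractions up to automorphisms.
\end{Thm}

\begin{Thm}[{\cite[Theorems 1.9, 2.22 and 1.3]{Xu24}}]\label{known}
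Let $(X,\Delta)$ be a $\Q$-factorial klt Calabi-Yau pair of dimension $3$.

(1) It satisfies the cone conjecture if $\kappa(-K_X)>0$.

(2) It satisfies the cone conjecture if and only if $\PsAut(X,\Delta)\cdot P\supset\mathcal M^e(X)$ for some rational polyhedral cone $P\subset\mathcal B^e(X)$.

(3) Let $(X,\Delta)\to(X',\Delta')$ be a crepant birational morphism to a $\Q$-factorial pair, whose exceptional divisors lie in $\Supp\Delta$. If $(X',\Delta')$ satisfies the cone conjecture, so does $(X,\Delta)$.
\end{Thm}

\subsection{Volume forms and index 1 covers}\label{forms}

Let $(X,\Delta)$ be a klt Calabi-Yau pair of dimension $3$ with $\Delta$ rational. We fix the following notation.

Let $m$ be the least positive integer with $m(K_X+\Delta)\sim0$. Let $\sigma$ be a rational $m$-canonical form with divisor $-m\Delta$. For a divisorial valuation $E$, the number $\ord_E\sigma$ is $m$ times the discrepancy of $E$, so $\ord_E\sigma>-m$.

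Let $\mu:(W,\Delta_W)\to(X,\Delta)$ be a $\Q$-factorial terminalization \cite[Corollary 1.4.3]{BCHM}. Then $W$ has isolated singularities, and
\begin{equation}\label{valuations}
\text{a divisorial valuation $E$ is a prime divisor of $W$}\iff\ord_E\sigma\le0 .
\end{equation}
In particular, a birational self-map that preserves $\sigma$ lies in $\PsAut(W,\Delta_W)$.

Since $m$ is minimal, adjoining $\omega=\sigma^{1/m}$ gives a cyclic extension of $\CC(W)$ of degree $m$. Let $\tilde W$ be a smooth projective model of it. Along a divisor with ramification index $e$ over $E$, the $3$-form $\omega$ has order $e(1+\frac1m\ord_E\sigma)-1>-1$. So $\omega$ is holomorphic on $\tilde W$.

We call a Weil divisor $L$ on $W$ a \emph{birational polarization} if $|L|$ has no fixed component and defines a map that is birational onto its image.

\section{Boundedness results for curve fibrations}

The goal of this section is Proposition \ref{volume}. The two bounds that precede it are known; compare \cite[Section 3]{Xu25}.

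\subsection{Strict pairs}

\begin{Def}
A klt Calabi-Yau pair of dimension $3$ is \emph{strict} if it is crepant birational to a klt Calabi-Yau pair $(X_0,0)$ with $\tilde q(X_0)=0$.
\end{Def}

In this section $(X,\Delta)$ is strict. Then $\Delta$ is rational, and $\tilde W$ is birational to the index $1$ cover $\tilde X_0$ of $X_0$.

\begin{Lem}\label{noforms}
No finite \'etale cover of $\tilde W$ carries a nonzero holomorphic $1$-form or $2$-form.
\end{Lem}

\begin{proof}
A connected such cover is birational to a quasi-\'etale cover $X'$ of $\tilde X_0$. The variety $X'$ has rational singularities and $K_{X'}\sim0$. Serre duality and $\tilde q(X_0)=0$ give $h^2(\OO_{X'})=h^1(\OO_{X'})=0$. Now apply Hodge symmetry on a resolution.
\end{proof}

In particular $h^1(\OO_W)=0$. So $\Cl(W)$ is finitely generated, and numerically equivalent $\Q$-divisors on $W$ are $\Q$-linearly equivalent.

\subsection{Bases and multi-sections}

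\begin{Lem}\label{bases}
There is a number $v_0$ with the following property. The base $B$ of any curve fibration of $X$ is rational, underlies a klt Calabi-Yau pair, and has a very ample divisor $A$ with $A^2\le v_0$.
\end{Lem}

\begin{proof}
Apply the canonical bundle formula. By the ACC for lc thresholds \cite[Theorem 1.1]{HMX14}, the coefficients of the discriminant lie in a DCC set depending only on $m$. In relative dimension one, a multiple of the moduli part depending only on $m$ is base point free on a resolution of $B$ \cite[Theorem 8.1]{PS09}. A general member of twice this multiple gives a klt Calabi-Yau pair $(B,\Delta_B)$ with coefficients in a fixed DCC set. Such pairs are $\epsilon$-klt for a fixed $\epsilon>0$ \cite[Lemma 2.48]{Bir19}.

A resolution of $B$ therefore has Kodaira dimension at most $0$. By Lemma \ref{noforms}, its finite \'etale covers carry no holomorphic $1$-forms or $2$-forms. So $B$ is rational, by the classification of surfaces.

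Alexeev's theorem \cite[Theorem 6.9]{Ale94} says that the surfaces underlying $\epsilon$-klt pairs with $-(K_B+\Delta_B)$ nef are bounded, except for Du Val surfaces with $K_B\equiv0$. The exceptions are not rational.
\end{proof}

\begin{Thm}[{\cite{Gro94}}]\label{gross}
Consider genus one fibrations $Z\to B$, where $B$ is a rational surface and $Z$ is a terminal $\Q$-factorial threefold with $K_Z\sim0$ and $h^1(\OO_Z)=h^2(\OO_Z)=0$. Up to birational equivalence of fibrations, they belong to finitely many algebraic families. In particular, their generic fibers have closed points of bounded degree.
\end{Thm}

\begin{Lem}\label{multisection}
There is a number $d_0$ such that the generic fiber of any genus one fibration $W\to B$ has a closed point of degree at most $d_0$.
\end{Lem}

\begin{proof}
Let $Z$ be a $\Q$-factorial terminalization of $\tilde X_0$. Then $K_Z\sim0$, and $h^1(\OO_Z)=h^2(\OO_Z)=0$ by Lemma \ref{noforms}. Choose $\tilde W$ with morphisms to $Z$ and $W$, and let $\tilde W\to\tilde B\to B$ be the Stein factorization.

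A general fiber of $W\to B$ misses the singular points, and it misses $\Delta_W$ by adjunction. The cyclic cover is \'etale over it, so a general fiber $\tilde F$ of $\tilde W\to\tilde B$ has genus one. The divisor of $\omega$ is supported on the whole exceptional locus of $\tilde W\to Z$, and it has degree $0$ on $\tilde F$. Hence $\tilde F$ misses that locus.

A very ample divisor on $\tilde B$ thus induces a movable divisor $M$ on $Z$ with $M\cdot\tilde F=0$. The Iitaka fibration of $M$ is birational to $\tilde W\to\tilde B$, and after flops it is a morphism $Z'\to B'$. The pair $(Z',0)$ is strict, so $B'$ is rational by Lemma \ref{bases}. Theorem \ref{gross} gives a point of bounded degree over $\CC(\tilde B)$. Since $[\CC(\tilde B):\CC(B)]\le m$, its image in the generic fiber of $W\to B$ has bounded degree.
\end{proof}

\subsection{A polarization of bounded volume}

Multi-sections are used to polarize elliptic fibrations in \cite{DCS21} and \cite{Fil20}. Our choice of multi-section allows a direct estimate, in the spirit of the Cornalba--Harris inequality \cite{CH88}.

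\begin{Prop}\label{volume}
For every $v$ there is a number $v'$ with the following property. Let $f:W\to B$ be a curve fibration, and let $A$ be very ample on $B$ with $A^2\le v$. Then $W$ has a birational polarization $L$ with $\vol(L)\le v'$ and $|L-f^*A|\ne\emptyset$.
\end{Prop}

\begin{proof}
Here ``bounded'' means bounded above independently of $f$ and $A$. Put $D=f^*A$ and $a=A^2$. A general fiber $F$ has $\deg K_F=-\Delta_W\cdot F$, so its genus is $0$ or $1$.

\medskip\noindent\textbf{Step 1: the multi-section.}
In genus $0$, let $\Sigma$ be the sum of the horizontal components of $\Delta_W$. Their coefficients lie in $[\frac1m,1-\frac1m]$ and $\Delta_W\cdot F=2$, so $3\le\Sigma\cdot F\le2m$.

In genus $1$, Lemma \ref{multisection} gives an effective divisor $N$ on the generic fiber, of degree $d$ with $2\le d\le2d_0$. Let $\Sigma$ be the closure of the $d^2$ geometric points $x$ with $dx\sim N$.

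In both cases $\Sigma$ is reduced and horizontal, and $e=\Sigma\cdot F$ is bounded and at least $3$.

\medskip\noindent\textbf{Step 2: the linear system.}
We use Koll\'ar's regularity argument, as in \cite{PS14}. Let $\pi:Y\to W$ be a log resolution of $(W,\Sigma)$, let $\Sigma_Y$ be the strict transform of $\Sigma$, and put $\mathcal G=(f\pi)_*\OO_Y(K_Y+\Sigma_Y)$. By Ambro--Fujino vanishing \cite[Theorem 6.3]{Fuj11}, $H^i(B,\mathcal G(jA))=0$ for $i,j>0$. So $\mathcal G(3A)$ is $0$-regular, and hence globally generated.

Thus $|K_W+\Sigma+3D|$ cuts out on $F$ the complete system $|K_F+\Sigma|_F|$, which is very ample because $e\ge3$. Let $M$ be the movable part of $|K_W+\Sigma+3D|$. Then $L=M+D$ is a birational polarization. Since $-K_W\sim_\Q\Delta_W\ge0$, we have
\[
\vol(L)\le\vol(H),\qquad\text{where }H=\Sigma+4D .
\]

\medskip\noindent\textbf{Step 3: restriction to a surface.}
Let $C\in|A|$ be general, of genus $\gamma$, and put $S=f^{-1}(C)$. By Bertini's theorem, $S$ is a smooth surface in the smooth locus of $W$, the divisor $\Sigma|_S$ is reduced and horizontal, and $\Delta_W|_S$ has coefficients at most $1-\frac1m$.

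Let $\nu:S\to S_0$ be a contraction to a relatively minimal model $\varphi:S_0\to C$. Put $\Gamma=\nu_*(\Sigma|_S)$ and $\Delta_0=\nu_*(\Delta_W|_S)$. Adjunction gives
\begin{equation}\label{adj}
K_{S_0}+\Delta_0\equiv aF .
\end{equation}
We claim that there is a $\varphi$-nef divisor $\Theta\ge\Gamma$ with $\Theta\cdot F$ and $\Theta^2$ bounded.

In genus $0$, $S_0$ is a $\mathbb P^1$-bundle and we take $\Theta=m\Delta_0$. Then $\Theta\cdot F=2m$ and $\Theta^2=m^2(K_{S_0}^2+4a)\le m^2(8+4a)$.

In genus $1$, we have $\chi(\OO_{S_0})\ge0$ and $K_{S_0/C}\equiv kF$, where $k\le a+2$ by \eqref{adj}. Let $N_0$ be the effective horizontal divisor on $S_0$ induced by $N$. The bundle $\mathcal E=\varphi_*\OO(N_0)$ has rank $d$, and $R^1\varphi_*\OO(N_0)$ is torsion. Riemann--Roch on $C$ and on $S_0$ gives
\begin{equation}\label{RR}
\deg\mathcal E\ge\chi(\OO_{S_0}(N_0))+d(\gamma-1)\ge\tfrac12(N_0^2-dk).
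\end{equation}
Locally trivialize $\OO(N_0)$ and $\omega_{S_0/C}$. The map $\OO_{S_0}\to\Omega^1_{S_0/C}\to\omega_{S_0/C}$ then becomes a derivation $\partial$. For local bases $u_1,\dots,u_d$ of $\mathcal E$, the Wronskians $\det(\partial^{i-1}u_j)$ glue to a section of
\[
\OO\big(dN_0+\tbinom d2K_{S_0/C}\big)\otimes\varphi^*(\det\mathcal E)^{-1}.
\]
On a general fiber it vanishes exactly at the points $x$ where some nonzero section of $\OO_F(N_0)$ vanishes to order $d$, that is, where $dx\sim N_0|_F$. So its divisor $\Theta$ satisfies $\Theta\ge\Gamma$. We have $\Theta\equiv dN_0+\big(\binom d2k-\deg\mathcal E\big)F$, so $\Theta$ is $\varphi$-nef and $\Theta\cdot F=d^2$. By \eqref{RR},
\[
\Theta^2=d^2N_0^2+d^3(d-1)k-2d^2\deg\mathcal E\le d^4k .
\]
This proves the claim.

\medskip\noindent\textbf{Step 4: counting sections.}
Let $G\subset S_0$ be a horizontal integral curve with $G^2<0$. Its coefficient in $\Delta_0$ is at most $1-\frac1m$, so \eqref{adj} gives
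\[
-2\le(K_{S_0}+G)\cdot G\le aF\cdot G+\tfrac1mG^2 .
\]
Hence $G^2\ge-cF\cdot G$, where $c=m(a+2)$. Horizontal components of $\Theta$ have multiplicity at most $\Theta\cdot F$, so $P=\Theta+c(\Theta\cdot F)F$ is nef. The number
\[
b=\nu^*P\cdot H|_S=P\cdot(\Gamma+4aF)\le P\cdot(\Theta+4aF)
\]
is bounded by Step 3, and $P\cdot F\ge1$.

Fix a general fiber $F\subset S$. As for Okounkov bodies, filter $H^0(W,nH)$ by the vanishing order $j$ along $S$, and then by the vanishing order $l$ along $F$ of the induced section of $(nH-jS)|_S$. If $(j,l)$ occurs, then $nH|_S-(ja+l)F$ is pseudo-effective. Intersecting with $\nu^*P$ gives $j,l\le nb$. Each graded piece embeds in the space of sections of a line bundle of degree $ne$ on $F$. Therefore
\[
h^0(W,nH)\le(nb+1)^2(ne+1),
\]
and $\vol(H)\le6b^2e$.
\end{proof}

\section{Hodge classes and birational polarizations}

The goal of this section is Theorem \ref{discrete}. Statements of this kind are due to Szendr\H oi \cite{Sze99}, Xu \cite{Xu25} and, in all dimensions, Serebrennikov \cite{Ser26}. Our contribution is the proof.

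\subsection{A holomorphic form on the total space}

A sequence of closed points $t_i$ in a variety $T$ is \emph{generic} if each proper closed subset contains $t_i$ for only finitely many $i$. By Noetherian induction, every sequence in a scheme of finite type has a subsequence that is generic in some subvariety.

To \emph{refine} $(T,(t_i))$ is to replace $T$ by a smooth variety that is dominant and \'etale over it, and $(t_i)$ by lifts of a subsequence. The new sequence is again generic. Any property of general fibers of a family holds for all fibers after refining.

\begin{Thm}[{\cite[Theorem 1.1]{CDK95}}]\label{cdk}
Let $(\mathbb V,Q)$ be a polarized variation of integral Hodge structure of weight $0$ on a smooth variety $T$, and fix $r$. The pairs $(t,u)$, with $u\in\mathbb V_t$ an integral Hodge class and $Q(u,u)\le r$, form a scheme that is finite over $T$.
\end{Thm}

\begin{Lem}\label{globalform}
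Let $\mathcal Z\to T$ be a smooth projective family over a smooth variety, with a generic sequence $(t_i)$. Let $\phi_i:\mathcal Z_{t_i}\dashrightarrow Z$ be birational maps to a fixed smooth projective threefold, and let $\omega\in H^0(Z,K_Z)$. After refining, there is a holomorphic $3$-form $\Omega$ on a smooth compactification of $\mathcal Z$ that restricts to $\phi_i^*\omega$ on each $\mathcal Z_{t_i}$.
\end{Lem}

\begin{proof}
Let $\Lambda(Z)\subset H^3(Z,\Z)/\text{torsion}$ be the transcendental lattice. It consists of the integral classes in the smallest rational Hodge substructure whose complexification contains $H^{3,0}$. It lies in the primitive cohomology of every ample class, so the cup product polarizes it.

Let $p$ be a birational morphism of smooth projective threefolds. Then $p^*$ preserves the cup product and is bijective on $H^{3,0}$. Its image is saturated, because $p_*p^*=\mathrm{id}$. So $p^*$ identifies the polarized transcendental lattices.

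Let $\mathbb H$ be the primitive third cohomology of the family. Each $\phi_i$ induces an isometric embedding of Hodge structures $u_i:\Lambda(Z)\to\mathbb H_{t_i}$. This is an integral Hodge class in $\mathbb V=\operatorname{Hom}(\Lambda(Z),\mathbb H)$. Its norm is $\operatorname{tr}(u_i^\dagger u_i)=\operatorname{rank}\Lambda(Z)$, where $\dagger$ denotes the adjoint, and so does not depend on $i$.

By Theorem \ref{cdk}, infinitely many $(t_i,u_i)$ lie on one irreducible variety that is finite over $T$. It dominates $T$, since the sequence is generic. Refining to an open subset of it, we may assume that the $u_i$ are the values of a flat global section $u$ of $\mathbb V$.

The flat section $u(\omega)$ of $\mathbb H_\CC$ has value $\phi_i^*\omega$ at $t_i$. By Deligne's global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del71}, it comes from a cohomology class on a smooth compactification of $\mathcal Z$. Let $\Omega$ be the $(3,0)$-component of that class.
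\end{proof}

\subsection{Local triviality}

The next lemma is an explicit form of the classical infinitesimal Torelli argument, in which one contracts vector fields with the volume form.

\begin{Lem}\label{flow}
Let $\mathcal W\to T$ be a flat projective family of normal threefolds over a smooth variety. Let $\sigma$ be a rational relative $m$-canonical form with divisor $-m\mathcal D$, where $\mathcal D$ is horizontal with coefficients in $[0,1)$. Suppose that $\omega=\sigma^{1/m}$ defines an extension of $\CC(\mathcal W)$ of degree $m$.

Assume that a smooth projective model of this extension carries a holomorphic $3$-form $\Omega$ that has the same Galois character as $\omega$ and is nonzero on general fibers. Then $(\mathcal W,\mathcal D)\to T$ is a locally trivial holomorphic bundle of pairs over a dense Zariski open subset of $T$.
\end{Lem}

\begin{proof}
Let $\mathcal W^\circ$ be the open set where both $\mathcal W$ and $\Supp\mathcal D$ are smooth over $T$. Its complement has codimension at least $2$. Near a point of $\mathcal W^\circ$, choose fiber coordinates $z_1,z_2,z_3$ with $\mathcal D=\delta\{z_1=0\}$ and $0\le\delta<1$. Then
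\[
\omega=z_1^{-\delta}\cdot(\text{unit})\cdot dz_1\wedge dz_2\wedge dz_3 .
\]
If $\delta=0$, the cover is \'etale here and $\Omega$ is holomorphic in these coordinates. If $\delta>0$, then $z_1^\delta\Omega$ is single valued by the assumption on the character. So
\begin{equation}\label{local}
\Omega=z_1^{-\delta}(dz_1\wedge\alpha+z_1\beta),
\end{equation}
with $\alpha,\beta$ meromorphic forms not involving $dz_1$. The normalized cover is locally $z_1=w^e$, where $e$ is the denominator of $\delta$. On it,
\[
\Omega=e\,w^{e(1-\delta)-1}dw\wedge\alpha+w^{e(1-\delta)}\beta .
\]
This form is holomorphic, and both exponents of $w$ are less than $e$. Hence $\alpha$ and $\beta$ are holomorphic.

Write the restriction of $\Omega$ to the fibers as $h\omega$, with $0\ne h\in\CC(\mathcal W)$. By the local description, $h$ is regular on $\mathcal W^\circ$, and hence on $\mathcal W$. So $h$ is a function on $T$. We shrink $T$ to make it a unit.

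Let $\xi$ be a local vector field on $T$. Contraction with $\omega$ identifies vertical vector fields with relative $2$-forms away from $\mathcal D$. So on $\mathcal W^\circ\setminus\Supp\mathcal D$ there is a unique lift $\tilde\xi$ such that $\iota_{\tilde\xi}\Omega$ restricts to zero on the fibers. This condition does not depend on the branch of $\Omega$. In coordinates $\tilde\xi=\xi+\zeta$, where $\zeta$ is vertical and
\[
h\,\iota_\zeta\omega=-(\iota_\xi\Omega)|_{\text{fibers}} .
\]
The factors $z_1^{-\delta}$ cancel, so $\zeta$ is holomorphic. When $\delta>0$, comparing coefficients of $dz_2\wedge dz_3$ by means of \eqref{local} shows that $z_1$ divides $\zeta(z_1)$. Thus $\tilde\xi$ is holomorphic on $\mathcal W^\circ$ and tangent to $\mathcal D$.

By normality, $\tilde\xi$ extends to a derivation on $\mathcal W$ that preserves the ideal of each component of $\mathcal D$. Holomorphic vector fields on complex spaces have local flows \cite{Kau65}. By properness, these exist for a short time near a whole fiber. The flows of the lifts of coordinate vector fields on $T$ give the required trivializations.
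\end{proof}

\subsection{Finiteness of birational polarizations}

\begin{Thm}\label{discrete}
Let $(W,\Delta_W)$ be as in Subsection \ref{forms}, with $h^1(\OO_W)=0$, and fix $v$. The birational polarizations of volume at most $v$ form finitely many $\PsAut(W,\Delta_W)$-orbits in $N^1(W)$.
\end{Thm}

\begin{proof}
Given a sequence $L_i$ of such divisors, we find two terms in the same orbit.

\medskip\noindent\textbf{Step 1: a family that records $\sigma$.}
Let $L\ge0$ be a birational polarization with $\vol(L)\le v$. Choose algebraically independent functions $x_1,x_2,x_3\in H^0(W,L)$. The poles of $dx_1\wedge dx_2\wedge dx_3$ are bounded by $3L+L_{red}\le4L$, and $\sigma$ has no zeros on $W$. Hence
\begin{equation}\label{sigma}
\sigma=(dx_1\wedge dx_2\wedge dx_3)^{\otimes m}/x_4\qquad\text{with }x_4\in H^0(W,4mL).
\end{equation}
Extend $1,x_1,\dots,x_4$ to a spanning list $1,x_1,\dots,x_n$ of $H^0(W,4mL)$. It maps $W$ birationally onto a threefold $V\subset\mathbb P^n$ of degree at most $(4m)^3v$. Since $h^0(W,4mL)\le\deg V+3$, we can use the same $n$ for all $L$.

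The threefolds $V_i$ attached to the $L_i$ therefore lie in a Hilbert scheme of finite type. Passing to a subsequence, they are the fibers of a family $\mathcal V\subset\mathbb P^n\times T$ over a generic sequence $(t_i)$. After refining, formula \eqref{sigma} defines a rational relative form on $\mathcal V$. We call it $\sigma$ again, since it restricts to $\sigma$ on each $V_i$.

\medskip\noindent\textbf{Step 2: a family of terminal models.}
After refining, choose a resolution $\mathcal Y\to\mathcal V$ that is smooth over $T$ and on which $\sigma$ has a relative simple normal crossing divisor. Write this divisor as $m(\mathcal D^--\mathcal D^+)$, with $\mathcal D^\pm$ effective and without common components. Restricting to a fiber over some $t_i$ shows that $\mathcal D^+$ has coefficients less than $1$. By \cite[Proposition 2.36]{KM98} we may assume that its components are disjoint.

Then $\sigma$ vanishes along every exceptional divisor over $\mathcal Y_{t_i}$. By \eqref{valuations}, the prime divisors of $W$ are exactly the prime divisors of $\mathcal Y_{t_i}$ that are not in $\mathcal D^-_{t_i}$. In particular, a rational function on $\mathcal Y_{t_i}$ with poles only along $\mathcal D^-_{t_i}$ is constant. By semicontinuity, $K_{\mathcal Y/T}+\mathcal D^+\sim_\Q\mathcal D^-$ has Iitaka dimension $0$ on the geometric generic fiber. By abundance, an MMP for this klt pair contracts exactly the components of $\mathcal D^-$.

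Spread out the resulting $\Q$-factorial minimal model, and refine. We obtain a flat projective family $(\mathcal W,\mathcal D)\to T$ of normal pairs with $\operatorname{div}\sigma=-m\mathcal D$. The induced maps
\[
\psi_i:(W,\Delta_W)\dashrightarrow(\mathcal W_{t_i},\mathcal D_{t_i})
\]
are isomorphisms in codimension $1$. The hyperplane system of $\mathcal V$ gives a $\Q$-Cartier divisor $\mathcal L$ on $\mathcal W$ with $\psi_i^*\mathcal L_{t_i}\sim4mL_i$, because $|4mL_i|$ has no fixed component.

\medskip\noindent\textbf{Step 3: the family is locally trivial.}
Let $\mathcal Z$ be an equivariant resolution of the cyclic cover of $\mathcal W$ defined by $\sigma^{1/m}$. After refining, $\mathcal Z\to T$ is smooth, and each $\mathcal Z_{t_i}$ is birational to $\tilde W$ compatibly with $\omega$. Lemma \ref{globalform} gives a form $\Omega$ that restricts to $\omega$ on these fibers. Projecting $\Omega$ to the eigenspace for the character of $\omega$ does not change these restrictions. So Lemma \ref{flow} applies.

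In a trivialization over a ball, the class $c_1(\mathcal L_t)$ is constant. The base is connected, so for large $i$ and $j$ there is an isomorphism $(\mathcal W_{t_i},\mathcal D_{t_i})\simeq(\mathcal W_{t_j},\mathcal D_{t_j})$ matching these classes. It is algebraic by GAGA. Since the fibers have irregularity $0$, it matches $\mathcal L_{t_i}$ and $\mathcal L_{t_j}$ up to $\Q$-linear equivalence. Composing with $\psi_i$ and $\psi_j^{-1}$ gives the required pseudo-automorphism.
\end{proof}

\section{Finiteness of fibrations of strict pairs}

We now combine the two previous sections to prove Theorem \ref{strict}. The translation argument in Step 2 below is Kawamata's \cite{Kaw97}.

\begin{Prop}\label{marked}
Let $(X,\Delta)$ be strict, and fix $v$. Consider the classes $f^*A\in N^1(X)$, where $f:X\to B$ is a curve fibration and $A$ is very ample with $A^2\le v$. They form finitely many $\Aut(X,\Delta)$-orbits.
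\end{Prop}

\begin{proof}
Given a sequence $f_i^*A_i$, we find two terms in the same orbit. Put $D_i=\mu^*f_i^*A_i$.

\medskip\noindent\textbf{Step 1: pseudo-automorphisms.}
Proposition \ref{volume} gives birational polarizations $L_i$ of bounded volume with $|L_i-D_i|\ne\emptyset$. By Theorem \ref{discrete}, after passing to a subsequence, there are $g_i\in\PsAut(W,\Delta_W)$ such that the class of $g_i^*L_i$ is constant. By \eqref{summands} we may assume that the class of $g_i^*D_i$ is constant too. Renumbering, and replacing $g_i$ by $g_ig_1^{-1}$, we get
\[
g_i^*D_i\sim_\Q D:=D_1 .
\]

\medskip\noindent\textbf{Step 2: translations.}
Let $W_\eta$ be the generic fiber of $f_1\mu$. The group $\Pic(W_\eta)$ is the quotient of $\Cl(W)$ by the vertical classes, so it is finitely generated. Let $\mathbb A\subset\Pic(W_\eta)_\R$ be the affine space of classes of degree $1$. In genus $0$ it is a point.

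In genus $1$, each $x\in\Pic(W_\eta)$ of degree $0$ acts on $W_\eta$ by a translation $\tau_x$, and $\tau_x^*$ acts on $\mathbb A$ by subtracting $x$. The form $\sigma$ has no horizontal zeros or poles, so it is translation invariant. Hence $\tau_x\in\PsAut(W,\Delta_W)$, and $\tau_x^*D=D$.

In either case there is a rational polytope in $\mathbb A$ whose images, under pseudo-automorphisms fixing $D$, cover $\mathbb A$. Let $E_1,\dots,E_k$ be a list of $\Q$-divisors on $W$ consisting of lifts of its vertices, together with generators of the group of vertical classes and their negatives. A multiple of each $E_l$ has a nonzero section on $W_\eta$. So, for a fixed large $n$, each $E_l+nD$ is $\Q$-linearly equivalent to an effective divisor.

\medskip\noindent\textbf{Step 3: automorphisms.}
Fix an ample divisor $H$ on $X$. The divisor $g_i^*\mu^*H$ is big, so it has positive degree on $W_\eta$. After composing $g_i$ with a translation, it is $\Q$-linearly equivalent to a nonnegative rational combination of the $E_l$. So, for some rational $r_i\ge0$, the class of
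\[
g_i^*\mu^*H+r_iD\sim_\Q g_i^*\mu^*(H+r_if_i^*A_i)
\]
is a nonnegative rational combination of the $E_l+nD$. Since $H+r_if_i^*A_i$ is ample, the ample model of this divisor is $\mu g_i:W\dashrightarrow X$.

By Theorem \ref{geography} there are $i\ne j$ and $h\in\Aut(X)$ with $\mu g_i=h\mu g_j$. Pushing forward $\Delta_W$ shows that $h$ preserves $\Delta$. Finally, $g_i^*D_i\sim_\Q g_j^*D_j$ gives $h^*f_i^*A_i\equiv f_j^*A_j$.
\end{proof}

\begin{Thm}\label{strict}
If $(X,\Delta)$ is strict, the fibrations of $X$ form finitely many $\Aut(X,\Delta)$-orbits.
\end{Thm}

\begin{proof}
For curve fibrations, combine Lemma \ref{bases} with Proposition \ref{marked}. In particular, only finitely many surfaces $B$ occur as their bases.

By Theorem \ref{totaro}, each such $B$ has finitely many fibrations $p:B\to C$ onto curves, up to $\Aut(B)$. So there is one number $v$ with the following property. For every such $B$ and $p$, and a point $c\in C$, some very ample $A$ on $B$ has $A^2\le v$ and $A-p^*c$ ample. Indeed, it suffices to choose $A$ for finitely many representatives and to transport it by automorphisms of $B$.

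We may assume that $X$ has at least two surface fibrations. As observed in \cite{Xu25}, each of them then factors through a curve fibration. Indeed, for distinct fibrations $X\to C$ and $X\to C'$, the image of $X\to C\times C'$ is a surface, since otherwise both would equal the Stein factorization of this map.

So write a surface fibration as $X\xrightarrow{f}B\xrightarrow{p}C$, and choose $A$ as above. By Proposition \ref{marked}, an element of $\Aut(X,\Delta)$ moves $f^*A$ into a fixed finite set. Both $f^*p^*c$ and $f^*A-f^*p^*c$ are nef. By \eqref{summands}, the same element moves $f^*p^*c$ into a fixed finite set. This class determines the fibration.
\end{proof}

\section{The cone conjecture for positive augmented irregularity}

The goal of this section is Theorem \ref{irregular}. The reduction in Step 1 follows \cite{Xu25}, and Step 2 is the method of \cite{Pre12} and \cite{MQ24}.

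We use one remark repeatedly. If $Y\to Y/G$ is a finite quotient with $Y/G$ $\Q$-factorial, pullback identifies $N^1(Y/G)$, its nef cone and its effective cone with the $G$-invariant parts of those of $Y$. This follows by averaging divisors over $G$.

\begin{Thm}\label{irregular}
A $\Q$-factorial klt threefold $X$ with $K_X\equiv0$ and $\tilde q(X)>0$ satisfies the cone conjecture.
\end{Thm}

\begin{proof}
\textbf{Step 1: a Galois cover.}
Take a quasi-\'etale cover with trivial canonical divisor and positive irregularity. Its Albanese map becomes a product after an \'etale base change \cite[Theorem 8.3]{Kaw85}. So $X$ has a quasi-\'etale cover $Y$ that is an abelian threefold or a product $S\times E$. Here $E$ is an elliptic curve and $S$ is a Du Val surface with $K_S\sim0$.

By \cite[Theorem 1.5]{GKP16}, after replacing $S$ by a quasi-\'etale cover, all its quasi-\'etale covers are \'etale. If $S$ is abelian, so is $Y$. Otherwise $S$ is a Du Val K3 surface, so it has no nontrivial quasi-\'etale cover, and every quasi-\'etale cover of $S\times E$ comes from $E$. Passing to the Galois closure therefore preserves the form of $Y$, and we may write $X=Y/G$.

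In the product case $\Pic(Y)=\Pic(S)\times\Pic(E)$. So in both cases movable divisors on $Y$ are nef, and $\mathcal M^e(X)=\mathcal A^e(X)$. By Theorem \ref{known}(2), it suffices to cover $\mathcal A^e(Y)^G$ by translates of a rational polyhedral subcone under automorphisms of $Y$ that commute with $G$.

\medskip\noindent\textbf{Step 2: $Y$ is abelian.}
Put $n=|G|$, and move the origin to a point $o$ with $no=\sum_{g\in G}g(0)$. Then each $g\in G$ is a group automorphism $\rho(g)$ followed by an $n$-torsion translation. Let $R\subset\operatorname{End}(Y)$ be the commutant of $\rho(G)$. The units of $R$ that fix the $n$-torsion points form a subgroup $\Gamma\subset R^\times$ of finite index, which commutes with $G$.

Fix a $G$-invariant polarization, with Rosati involution $\dagger$. It identifies $N^1(Y)$ with the symmetric elements of $\operatorname{End}(Y)_\R$, and the ample cone with the positive definite ones. An endomorphism $h$ acts by $x\mapsto h^\dagger xh$. Since $\rho(g)^\dagger=\rho(g)^{-1}$, the algebra $R_\R$ is stable under $\dagger$, and $N^1(Y)^G$ is its symmetric part.

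The involution is positive. So $R_\R$ is a product of real, complex and quaternionic matrix algebras, with $\dagger$ the conjugate transpose. The invariant ample cone $\mathcal C$ is thus homogeneous and self-dual, and $\Gamma$ acts on it through an arithmetic group of its automorphisms.

Let $\mathcal C_+$ be the cone spanned by the rational points of $\overline{\mathcal C}$. By Ash's reduction theory, $\mathcal C_+$ is the union of the $\Gamma$-translates of a rational polyhedral cone; see \cite[Chapter II]{AMRT} and \cite[Proposition-Definition 4.1]{Loo14}. Finally $\mathcal C_+=\mathcal A^e(Y)^G$, because a rational class on an abelian variety is nef exactly when it is effective \cite[Lemma 1.1]{Bau98}.

\medskip\noindent\textbf{Step 3: $Y=S\times E$.}
Automorphisms of $Y$ respect the Albanese map $Y\to E$, and $\Aut(S)$ is discrete. So $G$ acts diagonally. Let $\bar G$ be its image in $\Aut(S)$, and let $(Q,\Delta_Q)$ be the klt Calabi-Yau pair formed by $Q=S/\bar G$ and its branch boundary. Then
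\[
\mathcal A^e(Y)^G=\mathcal A^e(Q)\times\R_{\ge0}.
\]
The cover $S\to Q$ is \'etale over $Q^\circ=Q_{reg}\setminus\Supp\Delta_Q$. Since $\pi_1(Q^\circ)$ is finitely generated, $Q^\circ$ has finitely many \'etale covers of degree $|\bar G|$. The group $\Aut(Q,\Delta_Q)$ permutes them, so a subgroup of finite index lifts to $S$. The lifts normalize the finite group $\bar G$. Hence the centralizer $\Gamma$ of $\bar G$ in $\Aut(S)$ has image of finite index in $\Aut(Q,\Delta_Q)$.

By Theorem \ref{totaro}, $\mathcal A^e(Q)=\Gamma\cdot P$ for a rational polyhedral cone $P$, spanned by finitely many translates of a fundamental domain. The group $\Gamma\times\{1\}$ commutes with $G$, so $P\times\R_{\ge0}$ is the required cone.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Theorem \ref{known}(1).

Suppose that $\kappa(-K_X)=0$. The klt Calabi-Yau boundaries with the same support as $\Delta$ form an open subset of a rational affine space. Its rational points are $\Q$-linearly equivalent to $-K_X$ by abundance, so there is only one. Thus $\Delta$ is rational, and the MMP in the statement is a $\Delta$-MMP. Each step is crepant for $K_X+\Delta$, and is a flip or the contraction of a component of the boundary. On $X^{min}$ the boundary is semiample of Iitaka dimension $0$, so it vanishes.

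In case (2)(a), $X^{min}$ satisfies the cone conjecture by Theorem \ref{irregular}. The conjecture passes back through the divisorial contractions by Theorem \ref{known}(3). It passes back through the flips because the condition in Theorem \ref{known}(2) is unchanged by small modifications.

In case (2)(b), the pair $(X,\Delta)$ is strict, and Theorem \ref{strict} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $(X',\Delta')\to(X,\Delta)$ be a small $\Q$-factorialization. If $(X',\Delta')$ is in case (2)(b), then $(X,\Delta)$ is strict and Theorem \ref{strict} applies. Otherwise $\Aut(X',\Delta')$ has a rational polyhedral fundamental domain $\Pi$ in $\mathcal A^e(X')$.

Given a fibration $X\to B$, let $H$ and $D$ be the pullbacks to $X'$ of ample divisors on $X$ and $B$. By the Siegel property \cite[Theorem 3.8]{Loo14}, the translates of $\Pi$ cut the cone spanned by $D$ and $H$ in finitely many closed subcones. So one translate contains both $D$ and $D+tH$ for some $t>0$.

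The contraction defined by a class in $\Pi$ depends only on the smallest face of $\Pi$ containing it. Hence the chains $X'\to X\to B$ fall into finitely many classes under $\Aut(X',\Delta')$. An automorphism that identifies two such chains descends to an element of $\Aut(X,\Delta)$ that identifies the two fibrations.
\end{proof}

\end{document}
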